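\documentclass[12pt,a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{Boggio's formula and positivity\\ for functions of scale invariant operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Boggio's positive kernel solves the Dirichlet problem in a ball for every
positive power of the Laplacian. We extend the formula to all powers of scale
invariant second order operators $L$ on cones. We then prove positivity for
the operators $\phi(L)\psi(L)$, of arbitrarily high order, where $\phi$ is a
Bernstein function and $\lambda\psi'(\lambda)/\psi(\lambda)$ is a bounded
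Bernstein function. Already for $L=-\Delta$, the factor $\phi$ cannot be raised
to any power greater than~$1$.
\end{abstract}

\section{Introduction}

We study how far Boggio's solution of the polyharmonic Dirichlet problem in the
unit ball $B\subset\R^n$, and the positivity that comes with it, reach beyond
the powers of the Laplacian. It turns out that the formula does not need
M\"obius covariance, and that the positivity does not even need a homogeneous
operator.
\medskip

The kernel in question is
\begin{equation}\label{boggio}
\frac{|x-y|^{2s-n}}{|S^{n-1}|\,4^{s-1}\Gamma(s)^2}
\int_1^{\left||x|y-\frac{x}{|x|}\right|/|x-y|}(v^2-1)^{s-1}v^{1-n}\,dv .
\end{equation}
It was identified as the Green function of $(-\Delta)^s$ in $B$
\begin{itemize}
\item for $s\in\N$ by Boggio \cite{Bo};
\item for $s\in(0,1)$ by M.~Riesz and by Blumenthal, Getoor and Ray \cite{BGR};
\item for all $s>0$ by Dipierro and Grunau \cite[Theorem 1]{DG} and,
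independently, by Abatangelo, Jarohs and Salda\~na \cite{AJS1}.
\end{itemize}
The theorem in \cite{DG} also says that, for data in $C_0^\infty(B)$, the
solution is $(1-|x|^2)^s_+$ times a smooth function. Later work treats
inhomogeneous boundary data \cite{AJS2} and the half-space \cite{ADFJS}, and
shows that positivity can fail in ellipsoids also for fractional orders
\cite{AJS3}.
\medskip

We replace $-\Delta$ by an operator on a cone $(0,\infty)\times M$. Here $(M,m)$
is a $\sigma$-finite measure space, $N\ge-\frac12$ is a self-adjoint operator on
$L^2(M)$, and
\[
L=-\partial_r^2+\frac{N^2-\frac14}{r^2}\qquad\text{on }L^2(dr\,dm).
\]
On the spectral fibre $N=\nu$ this means the Bessel operator which is
diagonalised by the Hankel transform of order $\nu$. We write $X\succeq0$ if the
operator $X$ maps nonnegative functions to nonnegative functions. For the
positivity statements we assume:
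\begin{quote}
(H)\quad Either $N=\sqrt A$, where $A\ge0$ is self-adjoint and
$e^{-tA}\succeq0$ for all $t>0$, or $M=\{\pm1\}$ with counting measure and
$Nu(\theta)=-\frac12u(-\theta)$.
\end{quote}
After multiplication by $r^{(n-1)/2}$, the operator $-\Delta$ on $\R^n$ is of
this form. For $n\ge2$ one takes $A=-\Delta_{S^{n-1}}+(\frac n2-1)^2$, and the
second alternative is the case $n=1$. Other examples are
$-\Delta+a|x|^{-2}$ for all $a\ge-(\frac n2-1)^2$, Dunkl Laplacians with
nonnegative multiplicities, and the Laplacian of a Riemannian cone, with
Dirichlet or Neumann conditions if there is a lateral boundary.

Let $\cS_p$ be the set of nondecreasing functions
$\Psi:(0,\infty)\to(0,\infty)$ for which $\lambda^{-p}\Psi(\lambda)$ is
nonincreasing. A \emph{symbol} is an element of some $\cS_p$. The problem
\[
\Psi(L)u=f\quad\text{in }\{r<R\},\qquad u=0\quad\text{in }\{r>R\}
\]
is understood weakly: $u\in D(\Psi(L)^{1/2})$ vanishes for $r>R$, and
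$\langle\Psi(L)^{1/2}u,\Psi(L)^{1/2}v\rangle=\langle f,v\rangle$ for all $v$
with the same two properties. For $f\in L^2(\{r<R\})$ there is a unique
solution $u=G^R_\Psi f$, see Lemma~\ref{basic}. We put $G_\Psi=G^1_\Psi$ and
write $G_\Psi[N]$ when $N$ has to be displayed. For $L=-\Delta$ and
$\Psi=\lambda^s$, this is the $H^s$-solution of \cite{DG}.

The formula involves the Volterra operator
\[
S_sf(\rho):=\frac1{\Gamma(s)}\int_0^\rho
\Big(\frac{\rho^2-r^2}{2\rho}\Big)^{s-1}\Big(\frac r\rho\Big)^{N+\frac12}f(r)\,dr .
\]

\begin{theorem}\label{T1}
For every $s>0$ and every symbol $\Psi$,
\begin{equation}\label{shift}
G_{\lambda^s\Psi}[N]=S_s^*\,G_\Psi[N+s]\,S_s .
\end{equation}
In particular, the Green operator of $L^s$ in $\{r<1\}$ has the operator valued
kernel
\begin{equation}\label{cone}
\frac{\sqrt{rr'}}{\Gamma(s)^2}\int_{\max(r,r')}^1
\Big(\frac{(\rho^2-r^2)(\rho^2-r'^2)}{4\rho^2}\Big)^{s-1}
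\Big(\frac{rr'}{\rho^2}\Big)^{N}\frac{d\rho}\rho ,
\end{equation}
which for $L=-\Delta$ gives \eqref{boggio}. If $f$ vanishes for $r>r_0$, where
$r_0<1$, then $G_{\lambda^s}f=(1-r^2)^s_+\tilde u$ with
$\tilde u\in C^\infty((r_0,1];D(N^k))$ for every $k$.
\end{theorem}

Recall that a Bernstein function has the form
$a+b\lambda+\int_{(0,\infty)}(1-e^{-\tau\lambda})\,\mu(d\tau)$ with $a,b\ge0$ and
a positive measure $\mu$, see \cite{SSV}. Let
\[
\cB:=\Big\{\psi:(0,\infty)\to(0,\infty)\ :\
\frac{\lambda\psi'(\lambda)}{\psi(\lambda)}\text{ is a bounded Bernstein function}\Big\}.
\]
We call $s=\sup\lambda\psi'/\psi$ the \emph{order} of $\psi\in\cB$ and put
$\psi_c(\lambda):=c^{2s}\psi(\lambda/c^2)$. Constant Bernstein functions give the
powers $\lambda^s$. Our main result reads as follows.

\begin{theorem}\label{T2}
Assume {\rm(H)}. Let $\psi\in\cB$ have order $s$, and let $\phi\not\equiv0$ be any
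Bernstein function.
\begin{itemize}
\item[\rm(a)] We have $0\preceq G^R_{\phi\psi}\preceq G^{R'}_{\phi\psi}$ for
$R\le R'$. If $s>0$ and $e^{-tN}$ is positivity improving for $t>0$, as it is for
$L=-\Delta$, then $f\ge0$, $f\not\equiv0$ in $\{r<1\}$ implies $G_{\phi\psi}f>0$
almost everywhere in $\{r<1\}$.
\item[\rm(b)] For every $\tilde\psi\in\cB$ and $0<c\le c'$ we have
$G_{\psi_{c'}\tilde\psi}\preceq G_{\psi_c\tilde\psi}$. If
$\lambda^{-s}\psi(\lambda)\to1$ as $\lambda\to\infty$, then
\[
0\preceq G_\psi\preceq G_{\lambda^s},
\]
so that the Green function of $\psi(L)$ is dominated by \eqref{cone}.
\end{itemize}
\end{theorem}

The class $\cB$ is closed under products and positive powers. Hence every
operator
\[
\phi(L)\prod_{j=1}^J\big(L^{\beta_j}+m_j\big)^{s_j},
\qquad 0<\beta_j\le1,\quad m_j\ge0,\quad s_j>0,
\]
has a positive Green function, with no restriction on the number of factors or
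on the size of $m_j$ and $s_j$. If $\phi=1$, this Green function decreases in
each $m_j$. The class $\cB$ also contains the real polynomials
$\prod_j(\lambda+a_j)$ with $\operatorname{Re}a_j>0$ and
$\sum_ja_je^{-a_j\tau}\ge0$ for $\tau>0$. These may have nonreal zeros, as
$(\lambda+1)^5+(\lambda+1)^3$ does. One cannot obtain such statements by
iterating a maximum principle, because the Dirichlet problem for a product does
not split into Dirichlet problems for the factors.

Since $\phi^{-p}$ is completely monotone for every Bernstein function $\phi$ and
every $p>0$, one might expect Boggio's principle for all powers
$\phi(-\Delta)^p$. This is false. Moreover, $\cB$ is exactly the class of symbols
all of whose powers have the monotonicity in (b).

\begin{proposition}\label{P3}
Let $L=-\Delta$ on $\R^n$.
\begin{itemize}
\item[\rm(a)] For every $p>1$ and all large $n$ there is a Bernstein function
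$\phi$ such that $G_{\phi^p}\not\succeq0$.
\item[\rm(b)] Let $\psi$ be a symbol, $s\ge0$ and $\psi_c=c^{2s}\psi(\cdot/c^2)$.
If $G_{(\psi_{c'})^t}\preceq G_{(\psi_c)^t}$ for all $n$, all $t>0$ and all
$c\le c'$, then $\psi\in\cB$.
\end{itemize}
\end{proposition}

We do not characterise the symbols for which positivity alone holds. In
particular, we leave open the case of arbitrary powers of complete Bernstein
functions.
\medskip

Special cases of \eqref{cone} outside the Euclidean setting are Hedenmalm's
positive Green function for $s=2$ on two-dimensional cones \cite{He}, and the
case $s=1$ for Dunkl Laplacians \cite{GLR}. For inhomogeneous operators in balls,
Grunau and Sweers \cite{GS} proved positivity under small lower order
perturbations of integer powers of $-\Delta$. The operator $\Delta^2-\tau\Delta$
was treated in radial symmetry in \cite{LW}, and for large $\tau$ in \cite{ES}.

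The proof of Theorem~\ref{T1} is short. It uses Sonine's integral as in the
classical theory of dual integral equations \cite{Sn}. For Theorem~\ref{T2} we
use the Gelfand--Levitan construction \cite{CS}, which attaches to $\psi$ an
auxiliary second order operator $\tilde L$ and a factorisation $G_\psi=T^*T$.
Dilations give a nonlinear identity for the potential of $\tilde L$. Identities
of this kind are known for deformed sine and Bessel determinants
\cite{IIKS,Ru}, and the evolution of $T$ is a continuous analogue of the Toda
flow. The main new point is that, for $\psi\in\cB$, the identity forces
$\tilde L$ to obey a maximum principle.

In Section~\ref{s:powers} we prove Theorem~\ref{T1}. Section~\ref{s:dil} studies
$\tilde L$ and $T$ on a single fibre. Section~\ref{s:finite} establishes
positivity when $M$ is finite. We deduce Theorem~\ref{T2} in
Section~\ref{s:proof}, and prove Proposition~\ref{P3} in Section~\ref{s:sharp}.

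\section{Green function for the powers of $L$}\label{s:powers}

For $\nu\ge-\frac12$ let $j_\nu(x)=\sqrt x\,J_\nu(x)$. The Hankel transform
$\cH_\nu u(k)=\int_0^\infty j_\nu(kr)u(r)\,dr$ is a unitary involution of
$L^2(0,\infty)$, and the energy on the fibre $\nu$ is
$\int_0^\infty\Psi(k^2)|\cH_\nu u|^2\,dk$. Both the energy and the condition
$u=0$ for $r>R$ split into fibres. Hence $G^R_\Psi[N]$ acts on the fibre $\nu$ as
the scalar operator $G^R_\Psi[\nu]$. With $D_Ru(r)=R^{1/2}u(Rr)$ we have
\begin{equation}\label{scale}
G_{\Psi(\cdot/R^2)}=D_R\,G^R_\Psi\,D_R^{-1}.
\end{equation}

We use two classical facts. The first is the Paley--Wiener theorem for $\cH_\nu$
\cite{Gr}: a function $u\in L^2(0,\infty)$ vanishes for $r>R$ if and only if
$k^{-\nu-1/2}\cH_\nu u(k)$ extends to an even entire function of exponential type
at most $R$. The second is Sonine's first finite integral \cite[\S12.11]{Wa},
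which in our notation reads
\begin{equation}\label{sonine}
S_s[j_\nu(k\,\cdot)](\rho)=k^{-s}j_{\nu+s}(k\rho).
\end{equation}

We begin with the dependence of the Green operator on the symbol.

\begin{lemma}\label{basic}
{\rm(i)} For $\Psi\in\cS_p$ the Dirichlet problem is uniquely solvable, and
$\|G^R_\Psi\|\le C(p,R)/\Psi(1)$.

{\rm(ii)} If $\Psi_j,\Psi\in\cS_p$ and $\Psi_j\to\Psi$ pointwise, then
$G^R_{\Psi_j}\to G^R_\Psi$ weakly.

{\rm(iii)} Let $\psi\in\cB$ have order $s$, let $0\le\sigma\le s$, and put
$\Psi_z=z^{2\sigma}\psi(\cdot/z^2)$. Then $z\mapsto G_{\Psi_z}$ extends
holomorphically to a sector $|\arg z|<\delta(s)$, in which
$\|G_{\Psi_z}\|\le2\|G_{\Psi_{|z|}}\|$.
\end{lemma}

\begin{proof}
(i) On $(0,1]$ we have $|j_\nu|\le C$, uniformly in $\nu$. So there is
$\varepsilon=\varepsilon(R)\in(0,1)$ with
$\int_0^\varepsilon|\cH_\nu u|^2\le\frac12\|u\|^2$ for all $u\in L^2(0,R)$. The
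energy of $u$ is then at least $\frac12\varepsilon^{2p}\Psi(1)\|u\|^2$, and the
Riesz representation theorem applies.

(ii) By (i) and dominated convergence it suffices to treat one fibre. The
functions $u_j=G^R_{\Psi_j}f$ have bounded norms and bounded energies. Let $u$ be
the weak limit of a subsequence. Along it $\cH_\nu u_j\to\cH_\nu u$ pointwise, so
$u$ has finite $\Psi$-energy by Fatou's lemma. Since
$\Psi_j\le C(1+\lambda)^p$, the weak equation passes to the limit for all
$v\in L^2(0,R)$ with $k^{2p}\cH_\nu v\in L^2$.

It remains to see that such $v$ are dense among the functions of finite energy.
Given one of the latter, $v_0$, put $F=k^{-\nu-1/2}\cH_\nu v_0$. Let $\omega$ be an
even Schwartz function, entire of type at most $R$, with $\omega(0)=1$. Then
$F((1-\varepsilon)k)\,\omega(\varepsilon k)$ corresponds to such a $v$. It tends
to $F$ in $L^2((1+\Psi(k^2))k^{2\nu+1}dk)$ as $\varepsilon\to0$, because dilations
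act strongly continuously on this space. Hence $u=G^R_\Psi f$.

(iii) The function $\lambda\psi'/\psi$ is holomorphic and bounded by $2s$ in
$\operatorname{Re}\lambda>0$. Therefore
$|\log(\Psi_z/\Psi_{|z|})|\le6s|\arg z|$ for $|\arg z|<\pi/4$, and
$|\Psi_z/\Psi_{|z|}-1|\le\frac12$ in a smaller sector. There the forms have a
common domain and depend holomorphically on $z$, and the Lax--Milgram lemma gives
the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
We work on the fibre $\nu$. The kernel of $S_s$ is at most $C(s)(\rho-r)^{s-1}$,
so $S_s$ is bounded on $L^2(0,R)$. For $v\in L^2(0,R)$, \eqref{sonine} gives
\begin{equation}\label{inter}
\cH_\nu S_s^*v=k^{-s}\cH_{\nu+s}v .
\end{equation}
Conversely, if $u\in L^2(0,R)$ and $k^s\cH_\nu u\in L^2$, then
$v=\cH_{\nu+s}(k^s\cH_\nu u)$ lies in $L^2(0,R)$ by the Paley--Wiener theorem,
and $u=S_s^*v$. So $S_s^*$ maps the energy space of $(\Psi,\nu+s)$ isometrically
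onto that of $(\lambda^s\Psi,\nu)$. Substituting $u=S_s^*v$ in the weak equation
yields \eqref{shift}. For $\Psi=1$ we obtain $S_s^*S_s$, whose kernel is
\eqref{cone}.

Let $L=-\Delta$, $x=r\theta$, $y=r'\theta'$ and $z=rr'/\rho^2$. The Euclidean
kernel is $(rr')^{(1-n)/2}$ times \eqref{cone}, and by Poisson's formula $z^N$
has the kernel
\[
z^{\frac n2-1}\,\frac{1-z^2}{|S^{n-1}|\,|z\theta-\theta'|^n}.
\]
Introduce the variable $v\ge1$ by
\[
v^2|x-y|^2=\rho^2|z\theta-\theta'|^2
=|x-y|^2+\frac{(\rho^2-r^2)(\rho^2-r'^2)}{\rho^2}.
\]
Then $|x-y|^2v\,dv=\rho(1-z^2)\,d\rho$, and the integral becomes \eqref{boggio}.

Finally, let $f$ vanish for $r>r_0$. Since $N^k(r/\rho)^{N+1/2}$ is bounded when
$r/\rho$ stays away from $1$, the function $S_sf$ is smooth on $(r_0,1]$ with
values in every $D(N^k)$. In the integral for $S_s^*S_sf(r)$ substitute
$\rho=r+(1-r)\xi$, $0<\xi<1$. This extracts the factor $(1-r)^s$ and leaves a
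smooth function.
\end{proof}

\section{Covariance under dilations}\label{s:dil}

Throughout this section $\nu\ge-\frac12$ is a fixed number. An \emph{exponential
sum} is a finite sum $\sum_ja_je^{-\tau_j\lambda}$ with $a_j\ge0$ and $\tau_j>0$.
We call $\psi$ \emph{elementary} if
\[
\psi(\lambda)=\lambda^sw(\lambda),\qquad
w(\lambda)=\exp\int_\lambda^\infty h(\xi)\,\frac{d\xi}\xi ,
\]
where $h$ is an exponential sum, $s\ge2$ and $\sigma:=s-h(0)>0$. Then
$\lambda\psi'/\psi=s-h$, so $\psi\in\cB$, and the limit
$\kappa:=\lim_{\lambda\to0}\lambda^{-\sigma}\psi(\lambda)$ is finite and positive.

Put $\alpha=\nu+s\ge\frac32$ and
\[
W(\rho,r)=\int_0^\infty\big(w(k^2)-1\big)j_\alpha(k\rho)j_\alpha(kr)\,dk .
\]
Here $w(k^2)-1$ is nonnegative, is $O(k^{2\sigma-2s})$ at $0$, and has Gaussian
decay. Thus $W$ is $(\rho r)^{\alpha+1/2}$ times an entire function of
$(\rho^2,r^2)$, and it is positive semidefinite on every $L^2(0,R)$. By Fredholm
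theory the Gelfand--Levitan equation
\begin{equation}\label{GL}
K(\rho,r)+W(\rho,r)+\int_0^\rho K(\rho,q)W(q,r)\,dq=0,\qquad 0<r\le\rho,
\end{equation}
has a unique solution. Rescaling $(0,\rho)$ to $(0,1)$ shows that $K$ is
$(\rho r)^{\alpha+1/2}$ times a smooth function of
$(\rho,r/\rho)\in[0,\infty)\times[0,1]$, which depends smoothly on the parameters
of $h$. We regard $K$ as a Volterra operator and define
\begin{gather*}
T=(I+K)S_s,\qquad \varphi(\cdot,k)=(I+K)\,j_\alpha(k\,\cdot),\qquad
\cF v(k)=\int_0^\infty\varphi(\rho,k)v(\rho)\,d\rho,\\
b(\rho)=K(\rho,\rho),\qquad
V(\rho)=\frac{\alpha^2-\frac14}{\rho^2}+2b'(\rho).
\end{gather*}
We also put $e(r)=r^{\nu+1/2}$ and $y=Te$, and we write $\chi_R$ for
multiplication by the indicator function of $(0,R)$. The next lemma collects the
standard consequences of \eqref{GL}.

\begin{lemma}\label{lGL}
On every $L^2(0,R)$,
\begin{equation}\label{fact}
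(I+K)(I+W)(I+K^*)=I,\qquad G^R_\psi=T^*\chi_RT .
\end{equation}
The map $\cF$ extends to a unitary operator from $L^2(0,\infty)$ onto
$L^2(w(k^2)dk)$. Moreover, $-\varphi''+V\varphi=k^2\varphi$ and $y''=Vy$.
\end{lemma}

\begin{proof}
By \eqref{GL}, the kernel of $(I+K)(I+W)-I$ vanishes for $r<\rho$. The same is
then true for $(I+K)(I+W)(I+K^*)-I$, which is symmetric and hence zero. Since
$\cF v=\cH_\alpha(I+K^*)v$, this says that $\cF$ is isometric. The range of $\cF$
contains $k^{\alpha+1/2}F(k)$ for all even Schwartz functions $F$ of exponential
type, and is therefore dense. By \eqref{inter} and the argument following it,
$T^*$ maps $L^2(0,R)$ onto the energy space of $\psi$, and
\begin{equation}\label{inter2}
\cH_\nu T^*v=k^{-s}\cF v .
\end{equation}
The energy of $T^*v$ is thus $\|v\|^2$, which gives the formula for $G^R_\psi$.

Let $\ell=-\partial^2+(\alpha^2-\frac14)r^{-2}$ and $Z=(\ell_\rho-\ell_r)K$. If $u$
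is $r^{\alpha+1/2}$ times a smooth even function, two integrations by parts give
\begin{equation}\label{parts}
\ell Ku-K\ell u=-2b'u+Zu .
\end{equation}
Apply $\ell_\rho-\ell_r$ to \eqref{GL}, and use $\ell_\rho W=\ell_rW$ and
\eqref{parts}. It follows that $Z+2b'(\rho)K$ solves the homogeneous version of
\eqref{GL}, so it vanishes. Now \eqref{parts} reads
$(\ell+2b')(I+K)u=(I+K)\ell u$. Take $u=j_\alpha(k\,\cdot)$, and then $u=S_se$,
which is a positive multiple of $\rho^{\alpha+1/2}$.
\end{proof}

We next determine $V$ at both ends of the half-line, uniformly along a
deformation of $\psi$ into $\lambda^s$. For $t\in[0,1]$, the superscript $(t)$
refers to the elementary symbol $\psi^{(t)}=\lambda^sw^t$, in which $h$ is
replaced by $th$. We put $\sigma_t=s-th(0)$.

\begin{lemma}\label{ends}
The function $(t,\rho)\mapsto\rho^2V^{(t)}(\rho)$ extends continuously to
$[0,1]\times[0,\infty]$. It equals $(\nu+s)^2-\frac14$ at $\rho=0$ and
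$(\nu+\sigma_t)^2-\frac14$ at $\rho=\infty$.
\end{lemma}

\begin{proof}
Since $b^{(t)}$ is $\rho^{2\alpha+1}$ times a smooth function, only $\rho=\infty$
needs an argument. Let $t_j\to t$ and $c_j\to\infty$, and put
$\gamma_j=2(\nu+\sigma_{t_j}+1)$. By \eqref{fact} and \eqref{scale},
\[
Y_j(\rho):=c_j^{-\gamma_j}\int_0^{c_j\rho}\big(y^{(t_j)}\big)^2
=\rho^{\gamma_j}\big\langle G_{\Psi_{j,\rho}}e,e\big\rangle_{L^2(0,1)},
\]
where
\[
\Psi_{j,\rho}(\lambda)=(c_j\rho)^{2\sigma_{t_j}}\,
\psi^{(t_j)}\big(\lambda/(c_j\rho)^2\big)\longrightarrow\kappa^t\lambda^{\sigma_t}.
\]
By Lemma~\ref{basic}(ii), for all $\rho>0$,
\begin{equation}\label{Y}
Y_j(\rho)\longrightarrow\kappa^{-t}\int_0^\rho(S_{\sigma_t}e)^2
=C\rho^{2(\nu+\sigma_t+1)},\qquad C>0 .
\end{equation}
By Lemma~\ref{basic}(i) and (iii), the $Y_j$ are holomorphic and locally uniformly
bounded in a fixed sector. Vitali's theorem shows that \eqref{Y} holds with all
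derivatives. As $y''=Vy$, we conclude that
\[
c_j^2V^{(t_j)}(c_j)=\frac{(\sqrt{Y_j'}\,)''(1)}{\sqrt{Y_j'(1)}}
\longrightarrow(\nu+\sigma_t)^2-\frac14 .\qedhere
\]
\end{proof}

In particular, $V$ is bounded below, tends to $0$ at infinity, and exceeds
$\frac34\rho^{-2}$ near $0$. Hence
\[
\tilde L:=-\partial_\rho^2+V
\]
is essentially self-adjoint on $C_0^\infty(0,\infty)$. By Lemma~\ref{lGL}, $\cF$
turns it into multiplication by $k^2$. For an exponential sum $\eta$, the
operator $\eta(\tilde L)$ has the continuous kernel
\begin{equation}\label{kernel}
\eta(\tilde L)(\rho,r)=\int_0^\infty\eta(k^2)\,\varphi(\rho,k)\varphi(r,k)\,w(k^2)\,dk .
\end{equation}
The Feynman--Kac formula and dominated convergence give
\begin{equation}\label{FK}
e^{-\tau\tilde L}(\rho,\rho)\longrightarrow(4\pi\tau)^{-1/2}
\qquad\text{as }\rho\to\infty .
\end{equation}
We also note that $y>0$. This is clear near $0$. If $y(\rho_0)=0$, then
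$\chi_{\rho_0}y$ would lie in the form domain of $\tilde L$ and have zero energy,
whereas $\tilde L\ge0$ has trivial kernel.

We can now differentiate under dilations.

\begin{lemma}\label{flow}
Let $h=\eta+h_0$ with exponential sums $\eta$ and $h_0$. Let $w_c$, $W_c$, $K_c$,
$T_c$ and $\tilde L_c$ be the objects obtained from $\eta(\cdot/c^2)+h_0$ in place
of $h$. Let $E_c$ be the Volterra operator whose kernel agrees with that of
$\eta(\tilde L_c/c^2)$ for $r\le\rho$. Then
\begin{equation}\label{toda}
c\,\partial_cK_c=-2E_c(I+K_c),\qquad c\,\partial_cT_c=-2E_cT_c .
\end{equation}
Furthermore,
\begin{equation}\label{string}
\big(\rho\,b(\rho)\big)'=-2\,h(\tilde L)(\rho,\rho).
\end{equation}
\end{lemma}

\begin{proof}
The operator $X=(c\,\partial_cK_c)(I+K_c)^{-1}$ is a Volterra operator whose kernel
is continuous for $r\le\rho$. We have
$c\,\partial_cw_c=2\eta(\cdot/c^2)w_c$. Differentiating the first identity in
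\eqref{fact} and using \eqref{kernel}, we get on $L^2(0,R)$
\[
X+X^*=-(I+K_c)(c\,\partial_cW_c)(I+K_c^*)=-2\chi_R\,\eta(\tilde L_c/c^2)\chi_R .
\]
Hence $X=-2E_c$, which is \eqref{toda}. If $\eta=h$, then
$W_c(\rho,r)=cW(c\rho,cr)$, and so $K_c(\rho,r)=cK(c\rho,cr)$. Evaluating the
kernels in \eqref{toda} at $c=1$ and $r=\rho$ gives \eqref{string}.
\end{proof}

At large scales $T$ approaches the explicit operator of Theorem~\ref{T1}.

\begin{lemma}\label{limit}
Take $\eta=h$ in Lemma~\ref{flow}. Then
$\hat T_c:=\kappa^{1/2}c^{s-\sigma}T_c\to S_\sigma$ strongly on every $L^2(0,R)$,
as $c\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{fact}, $\hat T_c^*\chi_\rho\hat T_c$ is the Green operator in $(0,\rho)$
of the symbol $\kappa^{-1}c^{2\sigma}\psi(\cdot/c^2)$, which tends to
$\lambda^\sigma$. So, for all $f_1,f_2\in L^2(0,R)$ and $\rho\le R$,
\begin{equation}\label{pairs}
\int_0^\rho\hat T_cf_1\,\hat T_cf_2\longrightarrow\int_0^\rho S_\sigma f_1\,S_\sigma f_2 .
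\end{equation}
By scaling, $\hat T_ce(\rho)=\kappa^{1/2}c^{-\nu-\sigma-1/2}y(c\rho)$. Since $y>0$,
the derivative of \eqref{Y} shows that this tends to $S_\sigma e(\rho)>0$
pointwise. The norms converge by \eqref{pairs}, so the convergence holds in
$L^2(0,R)$. Now \eqref{pairs} with $f_2=e$ shows that every weak limit point of
$\hat T_cf_1$ equals $S_\sigma f_1$. Again the norms converge, and the claim
follows.
\end{proof}

\section{Positivity for a finite cross-section}\label{s:finite}

We call a real symmetric matrix $N$ \emph{admissible} if its eigenvalues are at
least $-\frac12$ and
\[
N_{ij}<0,\qquad(N^2)_{ij}\le0\qquad\text{for all }i\ne j .
\]
The second operator in (H) is admissible, and so is every $1\times1$ matrix
$\nu\ge-\frac12$. In this section $N$ is admissible and $\psi$ is elementary.
Substituting $N$ for $\nu$ by the spectral theorem turns the objects of
Section~\ref{s:dil} into matrix valued ones. All the identities and limits
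obtained there remain valid. The following lemma is the core of the paper.

\begin{lemma}\label{markov}
We have $V_{ij}(\rho)<0$ for all $i\ne j$ and $\rho>0$, and
$e^{-\tau\tilde L}\succeq0$ for all $\tau>0$.
\end{lemma}

\begin{proof}
We first show that the weak inequality improves itself. Suppose that
$V_{ij}\le0$ for all $i\ne j$. Then the matrices $e^{-\tau V(\rho)}$ have
nonnegative entries. Trotter's formula, applied to $V$ and the Dirichlet
Laplacian of $(0,\infty)$, gives $e^{-\tau\tilde L}\succeq0$. Hence the continuous
kernel of $h(\tilde L)$ has nonnegative entries.

Fix $i\ne j$ and put $\beta(\rho)=\rho\,b_{ij}(\rho)$. By \eqref{string},
$\beta'\le0$. The limit in \eqref{FK} does not depend on $\nu$, so
$\beta'(\rho)\to0$, and thus $b_{ij}(\rho)\to0$, as $\rho\to\infty$. By
Lemma~\ref{ends},
\[
2\rho^2b_{ij}'(\rho)\longrightarrow\big((N+\sigma)^2-(N+s)^2\big)_{ij}
=-2(s-\sigma)N_{ij}.
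\]
Integration from $\rho$ to infinity gives $\beta(\rho)\to(s-\sigma)N_{ij}$. Since
$\beta$ is nonincreasing, $\beta\ge(s-\sigma)N_{ij}$ everywhere. Therefore
\begin{equation}\label{strict}
\rho^2V_{ij}=(N^2)_{ij}+2sN_{ij}+2\rho\beta'-2\beta
\le(N^2)_{ij}+2\sigma N_{ij}<0 .
\end{equation}

Now consider the set of $t\in[0,1]$ for which all off-diagonal entries of
$\rho^2V^{(t)}(\rho)$ are negative on the compact interval $[0,\infty]$. It
contains $0$, where $K=0$. It is open by Lemma~\ref{ends}. It is closed, because
\eqref{strict} applies to $\psi^{(t)}$ at every limit point $t$. So it contains
$t=1$, and the first paragraph gives $e^{-\tau\tilde L}\succeq0$.
\end{proof}

It follows that $G_\psi=T^*T$ has the same structure as \eqref{cone}.

\begin{proposition}\label{Tpos}
We have $T\succeq0$.
\end{proposition}

\begin{proof}
Take $\eta=h$ in Lemma~\ref{flow}, and put $P_c=(I+K)(I+K_c)^{-1}$ on $L^2(0,R)$
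for $c\ge1$. By \eqref{toda}, $c\,\partial_cP_c=2P_cE_c$ and $P_1=I$. By
Lemma~\ref{markov}, $E_c\succeq0$. So the Picard series gives $P_c\succeq0$.

Since $h\le s-\sigma$, we have $w_c\le c^{2(s-\sigma)}w$. With \eqref{fact} this
yields, on each fibre,
\[
\|P_c^*v\|^2=\big\langle(I+W_c)(I+K^*)v,(I+K^*)v\big\rangle
=\int_0^\infty w_c(k^2)|\cF v|^2\,dk\le c^{2(s-\sigma)}\|v\|^2 .
\]
Thus $c^{\sigma-s}P_c$ is a positivity preserving contraction. By
Lemma~\ref{limit},
\[
\kappa^{1/2}Tf=c^{\sigma-s}P_c\hat T_cf=c^{\sigma-s}P_cS_\sigma f+o(1)
\qquad\text{in }L^2,\text{ as }c\to\infty .
\]
Finally $S_\sigma\succeq0$, because $e^{-tN}$ has nonnegative entries. So $f\ge0$
implies $Tf\ge0$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{s:proof}

We pass from matrices to general cones by complete monotonicity in $\nu^2$. The
connection between complete monotonicity and matrices with nonpositive
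off-diagonal entries goes back to Micchelli and Willoughby \cite{MW}.

\begin{lemma}\label{transfer}
Let $X[N]$ be a Green operator or the difference of two Green operators. If
$X[N]\succeq0$ for all admissible matrices $N$, then $X[N]\succeq0$ whenever
{\rm(H)} holds.
\end{lemma}

\begin{proof}
Only the first alternative in (H) has to be considered. Fix nonnegative
$f_1,f_2\in L^2(0,\infty)$ and put $F(z)=\langle X[\sqrt z\,]f_1,f_2\rangle$ for
$z\ge0$. Given distinct $z_0,\dots,z_d\ge0$, choose a symmetric tridiagonal matrix
$J$ with these eigenvalues and with $J_{i,i+1}<0$. All entries of $e^{-tJ}$ are
positive, so
\[
\sqrt J=\frac1{2\sqrt\pi}\int_0^\infty(I-e^{-tJ})\,t^{-3/2}\,dt
\]
is admissible. Hence $F(J)$ has nonnegative entries.

We may compute $F(J)$ from the interpolation polynomial of $F$ at
$z_0,\dots,z_d$. Among $I,J,\dots,J^d$, only $J^d$ has a nonzero corner entry.
So the corner entry of $F(J)$ is $\prod_iJ_{i,i+1}$ times the divided difference
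$F[z_0,\dots,z_d]$. We conclude that $(-1)^dF[z_0,\dots,z_d]\ge0$ for all $d\ge0$.
By Bernstein's theorem,
\[
F(z)=\int_{[0,\infty]}e^{-\tau z}\,\mu(d\tau)
\]
with a finite positive measure $\mu$. A mass at $\infty$ accounts for a possible
jump of $F$ at $0$. Consequently $F(A)\succeq0$. For nonnegative
$g_1,g_2\in L^2(M)$ we obtain
\[
\big\langle X[\sqrt A\,](f_1\otimes g_1),f_2\otimes g_2\big\rangle
=\langle F(A)g_1,g_2\rangle\ge0 .
\]
Finite sums of such products are dense among the nonnegative functions in
$L^2(dr\,dm)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
We first prove, for $\mu\ge0$, $R\le R'$ and $c\le c'$, that
\begin{equation}\label{goal}
0\preceq G^R_{(\phi+\mu)\psi}\preceq G^{R'}_{\phi\psi},\qquad
G_{\psi_{c'}\tilde\psi}\preceq G_{\psi_c\tilde\psi}.
\end{equation}
By Lemma~\ref{transfer} we may assume that $N$ is an admissible matrix.

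Suppose that $\psi$ is elementary and $\phi=a-\vartheta$, where $\vartheta$ is an
exponential sum with $\vartheta(0)<a$. By \eqref{inter2}, the $\phi\psi$-energy of
$T^*v$ is $\langle\phi(\tilde L)v,v\rangle$. Since
$\|\vartheta(\tilde L)\|\le\vartheta(0)$, it follows that
\[
G^R_{\phi\psi}=\sum_{k=0}^\infty a^{-k-1}\,
T^*\chi_R\big(\vartheta(\tilde L)\chi_R\big)^kT .
\]
By Lemma~\ref{markov} and Proposition~\ref{Tpos}, each term preserves positivity,
increases with $R$ and decreases with $a$. This gives the first part of
\eqref{goal} for these symbols. Also, along any family as in Lemma~\ref{flow} we
have $T_c\succeq0$ and $c\,\partial_cT_c=-2E_cT_c\preceq0$. So the Green operators
$T_c^*\chi_1T_c$ of such a family decrease with $c$.

Now let $\psi\in\cB$ be arbitrary, of order $s$. Then $s-\lambda\psi'/\psi$ is the
Laplace transform of a positive measure on $(0,\infty)$ of mass at most $s$.
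Approximate this measure by finite sums of point masses. We find that $\psi$ is
the pointwise limit of functions
\[
\psi^{[j]}(\lambda)=C_j\lambda^s\exp\int_\lambda^\infty\eta_j(\xi)\,\frac{d\xi}\xi ,
\]
with exponential sums $\eta_j$ satisfying $\eta_j(0)\le s$. Define
$\tilde\psi^{[j]}$ in the same way, and put
\[
\zeta_j(\lambda)=\lambda^{1/j}\exp\int_0^\lambda2\big(1-e^{-\xi/j}\big)\frac{d\xi}\xi ,
\]
so that $\zeta_j\to1$. Then $\psi^{[j]}\zeta_j$ is a constant multiple of an
elementary symbol. Up to a factor independent of $c$, the symbols
$(\psi^{[j]})_c\,\tilde\psi^{[j]}\zeta_j$ form a family as in Lemma~\ref{flow},
with $\eta=\eta_j$. Finally, every Bernstein function is a pointwise limit of
functions $a-\vartheta$ as above. All the approximating symbols lie in one class
$\cS_p$, and Lemma~\ref{basic}(ii) yields \eqref{goal}.

If $\lambda^{-s}\psi\to1$ at infinity, then $\psi_c\to\lambda^s$ as $c\to0$. So
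\eqref{goal} with $\tilde\psi=1$ and Lemma~\ref{basic}(ii) give
$G_\psi\preceq G_{\lambda^s}$. This proves (b).

It remains to prove strict positivity. Let $f_1,f_2\in L^2(\{r<1\})$ be
nonnegative and not identically zero. By \eqref{goal} and
Lemma~\ref{basic}(iii), the function
$c\mapsto\langle G_{\psi_c}f_1,f_2\rangle$ is nonnegative, nonincreasing and
analytic on $(0,\infty)$. If it vanished at $c=1$, it would vanish identically.
But $\psi_c/\psi_c(1)\to\lambda^s$ as $c\to0$, and
$\langle G_{\lambda^s}f_1,f_2\rangle>0$ by \eqref{cone}. Hence
$\langle G_\psi f_1,f_2\rangle>0$. Since $\mu G_{(\phi+\mu)\psi}\to G_\psi$ weakly
as $\mu\to\infty$, we get for large $\mu$
\[
\langle G_{\phi\psi}f_1,f_2\rangle\ge\langle G_{(\phi+\mu)\psi}f_1,f_2\rangle>0 .
\]
As $f_2$ is arbitrary, $G_{\phi\psi}f_1>0$ almost everywhere in $\{r<1\}$.
\end{proof}

\section{Proof of Proposition~\ref{P3}}\label{s:sharp}

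\begin{proof}[Proof of part {\rm(a)}]
By \eqref{scale} we may choose the radius of the ball freely. Take the Bernstein
function $\phi=1-\varepsilon e^{-\lambda}$ and write
$\phi^p=1-\sum_{k\ge1}a_ke^{-k\lambda}$. Fix $\varepsilon>0$ so small that
$\sum|a_k|\le\frac12$. Since $p>1$, we have
$a_2=-\binom p2\varepsilon^2<0$. The Neumann series
\[
G^R_{\phi^p}=I+\sum_{j\ge1}\Big(\sum_{k\ge1}a_k\,\chi_Re^{k\Delta}\chi_R\Big)^j
\]
shows that $G^R_{\phi^p}-I$ has a kernel $Q$ which is continuous up to the
boundary. Choose $R^2=\frac45n$ and $|x|=R$. The heat kernel at time $k$ between
$x$ and $-x$ is
\[
q_k=(4\pi)^{-n/2}\exp\Big(-n\Big(\frac12\log k+\frac4{5k}\Big)\Big).
\]
Among positive integers, $\frac12\log k+\frac4{5k}$ has a strict minimum at
$k=2$. So $\sup_{k\ne2}q_k=o(q_2)$ as $n\to\infty$.

At $(x,-x)$, a term of the series with total time $k$ is bounded by $q_k$ times
the modulus of its coefficient. These moduli have sum at most $1$. There are two
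terms with total time $2$, namely $a_2q_2$ and
$a_1^2q_2\,\mathbb P(|Z|^2<\frac45n)$, where $Z$ is a standard Gaussian vector in
$\R^n$. This probability tends to $0$. Hence $Q(x,-x)=(a_2+o(1))q_2<0$ for large
$n$. By continuity, $Q$ is also negative at nearby interior points.
\end{proof}

\begin{proof}[Proof of part {\rm(b)}]
Let $\psi\in\cS_p$ and $c>1$. By \eqref{scale},
$G^R_{(\psi_c)^t}\preceq G^R_{\psi^t}$ for all $R$. Suppose that $2pt<n$, so that
$\psi(|\xi|^2)^{-t}$ is locally integrable. The Fourier transforms of functions in
$C_0^\infty(\R^n)$ are dense in $L^2(\psi(|\xi|^2)^td\xi)$. Therefore, as
$R\to\infty$, the quadratic form of $G^R_{\psi^t}$ on $C_0^\infty(\R^n)$ converges
to that of the multiplier $\psi(|\xi|^2)^{-t}$. The same holds for $\psi_c$. So
$(\psi^{-t}-\psi_c^{-t})(|\xi|^2)$ is the Fourier transform of a positive measure.

Divide by $t$ and let $t\to0$. We find that $F_c(|\xi|^2)$ has the same property,
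where $F_c=\log(\psi_c/\psi)$. The measure is finite, because $F_c$ is bounded.
This holds in every dimension, so $F_c$ is completely monotone by Schoenberg's
theorem, see \cite{SSV}.

Now $F_c(\lambda)/(2\log c)$ is the mean value of $s-\xi\psi'(\xi)/\psi(\xi)$ over
$[\lambda/c^2,\lambda]$ with respect to $d\xi/\xi$. It is bounded uniformly in
$c$. Letting $c\to1$, we see that $s-\lambda\psi'/\psi$ agrees almost everywhere
with a completely monotone function. Since $\lambda\psi'/\psi\ge0$, this means
that $\psi\in\cB$.
\end{proof}

\end{document}
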